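\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\CH}{\mathcal H}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Non-commutative Tarski theorem]{On the non-commutative Tarski theorem and the paradoxical Neveu decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

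\begin{abstract}
We prove Tarski's theorem for von Neumann algebras: a group of automorphisms either preserves a state or admits a finite paradoxical decomposition of the unit into orthogonal projections. The group, the algebra and the action are arbitrary. We also prove the corresponding form of Hopf's theorem: for any group acting on a $\sigma$-finite von Neumann algebra, the part of the Neveu decomposition that carries no invariant normal state is countably paradoxical. As applications, Bekka's amenable representations, the hyperfinite II$_1$ factor and Kazhdan's property (T) are characterized by orthogonal paradoxical decompositions.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of ergodic theory is to decide whether a group action preserves a probability measure, and to exhibit an obstruction when it does not. This article identifies the obstruction for actions on von Neumann algebras.

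Classically there are two theorems of this kind. Tarski \cite{Tar} proved that an action on a set has no invariant mean exactly when the set can be cut into finitely many pieces which reassemble into two copies of it; see \cite{TW}. Hopf \cite{Hopf} proved that a non-singular transformation has no equivalent finite invariant measure exactly when the space can be compressed into a proper subset using countably many pieces. A Borel version for groups is in \cite{BK}. Hopf's theorem was later complemented by the weakly wandering sets of Hajian, Kakutani and Ito \cite{HK,HI}. These led to the Neveu decomposition, which separates the part of the space carrying a finite invariant measure from the rest \cite[\S3.4]{Kre}.

In the non-commutative setting, invariant states have mostly been studied through analytic criteria. For normal states these involve conditional expectations \cite{KS}, weak compactness \cite{St72} and weak almost periodicity \cite{Jol}. For general states there are the F\o lner and Reiter conditions of Connes \cite{Con} and Bekka \cite{Bek}. Grabarnik and Katz \cite{GK} obtained a Neveu decomposition for commuting automorphisms of a finite algebra. Bikram and Saha \cite{BS} treated amenable semigroups on semifinite algebras, and amenable groups commuting with a modular group on $\sigma$-finite algebras. Their obstruction is a positive operator whose ergodic averages tend to zero in norm. They point out that the earlier arguments, which produce orthogonal translates of projections, rely on a finite trace.

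The closest predecessor of our results is St\o rmer's version of Hopf's theorem \cite{St73}. He calls projections $p$ and $q$ equivalent if $p=\sum_g x_g^*x_g$ and $q=\sum_g\alpha_g(x_gx_g^*)$ for some operators $x_g$. Here the pieces are moved by the algebra as well as by the group. Consequently the relation detects invariant \emph{traces}, and the unit of a type III factor is infinite for every action. To detect invariant \emph{states}, the pieces must be moved by the group alone. Related work of Amrutam, Saha and Wang on Kac's lemma \cite{ASW} shows that decompositions of this direct kind need not exist when the ones using partial isometries do.

We use the literal translation of the classical notion. Let $\alpha$ be an action of a group $G$ on a von Neumann algebra $M$ by $*$-automorphisms.

\begin{defn}
A projection $e\in M$ is \emph{paradoxical} if there are disjoint finite sets $I_1,I_2$, projections $p_i\in M$ and elements $g_i\in G$ such that
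\begin{equation}\label{par}
\sum_{i\in I_1}p_i=\sum_{i\in I_2}p_i=\sum_{i\in I_1\cup I_2}\alpha_{g_i}(p_i)=e .
\end{equation}
It is \emph{countably paradoxical} if this holds with $I_1,I_2$ countable and the sums converging strongly.
\end{defn}

In each of the three sums the terms are necessarily mutually orthogonal. Our main results are the following.

\begin{thm}[Non-commutative Tarski Theorem]\label{A}
Let a group $G$ act on a non-zero von Neumann algebra $M$. Exactly one of the following holds.
\begin{enumerate}
\item There is a $G$-invariant state on $M$, not necessarily normal.
\item The unit of $M$ is paradoxical.
\end{enumerate}
\end{thm}

\begin{thm}[Paradoxical Neveu Decomposition]\label{B}
Let a group $G$ act on a $\sigma$-finite von Neumann algebra $M$. There are unique $G$-invariant projections $e_1,e_2$ with $e_1+e_2=1$ such that
\begin{enumerate}
\item $e_1$ is zero or the support of a $G$-invariant normal state, and
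\item $e_2$ is countably paradoxical.
\end{enumerate}
\end{thm}

The content of Theorem \ref{B} is (2), which is the non-commutative Hopf theorem. Theorem \ref{A} appears to be new already for $M=\CB(\CH)$. There it says that a unitary representation $U$ is non-amenable in Bekka's sense if and only if there are finitely many closed subspaces $\CH_i$ and group elements $g_i$ with
\begin{equation}\label{hilb}
\CH=\bigoplus_{i\in I_1}\CH_i=\bigoplus_{i\in I_2}\CH_i=\bigoplus_{i\in I_1\cup I_2}U_{g_i}\CH_i ,
\end{equation}
all three sums being orthogonal.

The classical proofs use Hall's marriage theorem, or a cancellation law for equidecomposition, together with the Schr\"oder--Bernstein argument. These methods do not carry over. Two partitions of a projection need not have a common refinement, and equidecomposability of projections is not even transitive (Remark \ref{nontrans}). Moreover, one cannot repair an overlap by discarding it, since two almost orthogonal projections $p,q$ may satisfy $p\wedge(1-q)=0$.

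For properly infinite algebras we proceed as follows. A duality argument solves \eqref{par} with positive operators in place of projections. We dilate this solution inside $M$, in the manner of Naimark, using isometries whose translates are almost orthogonal. If there are $2n$ pieces, the error is $O(n^{-1/2})$ in operator norm. The main step is to show that the linearized equations can be solved with a bound \emph{independent of $n$}. An iteration then removes the error. Finally, a quasi-random choice of group elements shows that the scheme applies to every action, with no freeness assumption. For finite algebras the problem reduces to the centre, where we use Bernshteyn's measurable local lemma \cite{Ber}. We claim no novelty of method for this commutative case; see \cite{GMP,BBW} for related results on measurable equidecompositions.

The article is arranged as follows. In \S2 we collect the preliminaries, and in \S3 we prove Theorem \ref{B}. In \S4 we solve \eqref{par} for a finite family of automorphisms satisfying two explicit hypotheses. In \S5 we verify these hypotheses and prove Theorem \ref{A}. Examples and applications are in \S6.

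\section{Preliminaries}

\subsection{Projections}
We refer to \cite{Tak} for the general theory. We write $\sim$ for Murray--von Neumann equivalence, $s(x)$ for the support of $x$, and $M_{sa}$ for the self-adjoint part of $M$. A \emph{central partition} is a finite family of central projections with sum $1$. We use two facts about a $\sigma$-finite algebra $M$.
\begin{enumerate}
\item[(P1)] A properly infinite projection is equivalent to its central support, and is the sum of two projections equivalent to itself.
\item[(P2)] If $M$ is properly infinite and $f_1\vee\dots\vee f_m\sim1$, there is a central partition $(z_c)$ with $z_cf_c\sim z_c$ for all $c$.
\end{enumerate}
For (P2), let $z_c'$ be the central support of the properly infinite part of $f_c$. Under $1-\bigvee z_c'$ all the $f_c$ are finite, hence so is their supremum. Thus $\bigvee z'_c=1$, and (P1) applies.

\begin{lem}\label{sep}
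Let $e,e'$ be properly infinite projections in a $\sigma$-finite algebra, and let $\delta>0$. There are projections $f\le e$ and $f'\le e'$ with $f\sim e$, $f'\sim e'$ and $\norm{ff'}\le\delta$.
\end{lem}

\begin{proof}
Nothing has to be changed outside the product of the two central supports, so we may assume $e\sim e'\sim1$. Put $\gamma=\delta^2/4$. Split $e$ into finitely many spectral projections of $ee'e$, on each of which $ee'e$ is within $\gamma$ of a scalar. By (P2), after passing to the members of a central partition, we find $e_0\le e$ and $\lambda\ge0$ with $e_0\sim1$ and $\norm{e_0e'e_0-\lambda e_0}\le\gamma$.

If $\lambda\le3\gamma$, take $f=e_0$ and $f'=e'$. Otherwise write $e_0=f+f_2$ with $f\sim f_2\sim1$. Then $f_2e'f_2\ge2\gamma f_2$ and $\norm{fe'f_2}\le\gamma$. The partial isometry $u=e'f_2(f_2e'f_2)^{-1/2}$ has initial projection $f_2$, and $f'=uu^*\le e'$ satisfies $\norm{ff'}=\norm{fu}\le\gamma/\sqrt{2\gamma}\le\delta$.
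\end{proof}

The estimate survives passage to subprojections, so the lemma can be applied to finitely many pairs in succession.

\subsection{Standard form and spectral gap}
Let $N$ be a von Neumann algebra in standard form \cite{Haa}. Every $\varphi\in N_*^+$ is represented by a unique vector $\xi_\varphi$ of the positive cone, and
\begin{equation}\label{PS}
\ip{\xi_\varphi}{\xi_\psi}\ge0,\qquad \norm{\xi_\varphi-\xi_\psi}^2\le\norm{\varphi-\psi}.
\end{equation}
The automorphisms of $N$ are implemented by a unitary representation $\pi$ with $\pi(\theta)\xi_\varphi=\xi_{\varphi\circ\theta^{-1}}$. We abbreviate $\pi(\alpha_g)$ to $\pi(g)$. In \S3 we take $N=M$. In Lemma \ref{gap}, \S4 and \S5 we take $N=M^{**}$, so that $\xi_\varphi$ is defined for every positive functional on $M$.

\begin{lem}\label{hel}
For $\varphi,\psi\in N_*^+$ there is a projection $p\in N$ with
\[
\varphi(1-p)+\psi(p)\le\ip{\xi_\varphi}{\xi_\psi}.
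\]
If $N=M^{**}$ and $\varphi,\psi$ are normal on $M$, then $p$ can be chosen in $M$.
\end{lem}

\begin{proof}
Let $p$ be the support of $(\varphi-\psi)_+$, computed in $M$ in the second case. The left side equals $\frac12(\varphi(1)+\psi(1)-\norm{\varphi-\psi})$. Now use \eqref{PS}.
\end{proof}

The next lemma is standard; compare \cite{Bek,LN}.

\begin{lem}\label{gap}
Suppose that $M$ has no $G$-invariant state. There are a finite symmetric set $S\subseteq G$ containing the identity, and $0<\rho<1$, such that no state is $S$-invariant and $\norm{\pi(\mu)}\le\rho$, where $\mu$ is the uniform measure on $S$.
\end{lem}

\begin{proof}
By compactness of the state space, there is such a set $S$ with no $S$-invariant state. The operator $\pi(\mu)$ is self-adjoint with spectrum in $[-1+2/|S|,1]$. If $1$ were in the spectrum, there would be a sequence of almost $S$-invariant unit vectors. A weak* cluster point of their vector states on $M$ would be $S$-invariant.
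\end{proof}

\subsection{Three results from combinatorics}
The following are needed only when $G$ acts non-trivially on the centre of $M$.
\begin{enumerate}
\item[(C1)] \cite{KST} A Borel graph of bounded degree on a standard Borel space has a proper Borel colouring with finitely many colours, and a Borel maximal independent set.
\item[(C2)] \cite{SS} Suppose that two graphs on $m$ vertices have maximal degrees $\Delta_1,\Delta_2$ with $2\Delta_1\Delta_2<m$. Then some bijection between the vertex sets carries no edge to an edge.
\item[(C3)] \cite[Measurable Symmetric LLL]{Ber} Let $\Omega$ be a standard probability space. Consider a Borel family of constraints on maps $\Omega\to\{1,\dots,m\}$, each involving a uniformly bounded number of points. Suppose that each constraint is violated by a uniformly random map with probability at most $p$, and shares points with at most $d$ others. If $p(d+1)^8\le2^{-15}$, then some measurable map satisfies all the constraints.
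\end{enumerate}

\section{Paradoxical Neveu decomposition}

In this section $M$ is $\sigma$-finite, $\varphi$ is a faithful normal state, and $M$ has no $G$-invariant normal state. Recall that a bounded sequence $y_n\ge0$ tends to $0$ strongly if and only if $\varphi(y_n)\to0$. We begin with a substitute for the weakly wandering operator of \cite{BS} that needs no averaging.

\begin{lem}\label{wand}
There are a countable subgroup $G'\subseteq G$, a sequence $(h_n)$ in $G'$ and $0\le x_0\le1$ with $s(x_0)=1$, such that $\varphi(\alpha_{h_ng}(x_0))\to0$ for every $g\in G'$.
\end{lem}

\begin{proof}
The vector of least norm in the closed convex hull of $\pi(G)\xi_\varphi$ is invariant. It is zero, since otherwise it would define an invariant normal state. Hence $\inf_g\ip{\pi(g)\xi_\varphi}{\xi_\varphi}=0$. Lemma \ref{hel} gives $h_n\in G$ and projections $x_n$, $n\ge1$, with
\[
\varphi(x_n)\to0,\qquad \varphi(\alpha_{h_n}(1-x_n))\to0 .
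\]
Let $G'=\{g_1,g_2,\dots\}$ be the group generated by the $h_n$. After passing to a subsequence, we have $\sum_{l\le n}\varphi(\alpha_{g_l}^{-1}(x_n))\le4^{-n}$. Put
\[
H_m=\sum_{n\le m}2^n\sum_{l\le n}\alpha_{g_l}^{-1}(x_n),\qquad y_t=\lim_m\,(1+tH_m)^{-1}\quad(0<t\le1),
\]
where the limit is decreasing and strong. Let $x_0=y_1$. Since $\varphi(H_m)\le1$, we have $\varphi(1-y_t)\le t$. Also $y_t\le t^{-1}x_0$, so $y_t\le s(x_0)$. Hence $s(x_0)=1$.

From $x_0\le(1+H_m)^{-1}$ we get $\norm{H_m^{1/2}x_0^{1/2}}\le1$. Therefore $\norm{x_n\alpha_{g_l}(x_0)x_n}\le2^{-n}$ for $n\ge l$. The conclusion follows from
\[
\alpha_{g_l}(x_0)\le2x_n\alpha_{g_l}(x_0)x_n+2(1-x_n).\qedhere
\]
\end{proof}

Consider
\[
\CC=\{y\in M_+:\ \varphi(\alpha_{h_ng}(y))\to0\text{ for all }g\in G'\}.
\]
This is a $G'$-invariant hereditary convex cone containing $x_0$. If $u\in\CC$ is a projection, then $(1-u)x_0(1-u)\le2x_0+2u$ lies in $\CC$ and has support $1-u$. Taking its spectral projections, we see that
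\begin{equation}\label{fill}
1-u\text{ is the limit of an increasing sequence of projections in }\CC.
\end{equation}

A \emph{piece} is a triple $(p,g,\sigma)$, where $p\in\CC$ is a projection, $g\in G'$ and $\sigma\in\{1,2\}$. It determines three projections
\[
p^\sigma=p,\qquad p^{3-\sigma}=0,\qquad p^0=\alpha_g(p).
\]
A \emph{configuration} is a finite family of pieces $(p_i,g_i,\sigma_i)$ for which $\Sigma_v=\sum_ip_i^v$ is a projection for $v=0,1,2$.

\begin{lem}\label{step}
Given a configuration, $v\in\{0,1,2\}$ and $\varepsilon>0$, one can replace the $p_i$ by subprojections $\tilde p_i$ and add one piece, so that the result is a configuration with
\[
\sum_{i}\sum_{w=0}^2\varphi(p_i^w-\tilde p_i^w)\le\varepsilon,\qquad \varphi(1-\Sigma_v^{\rm new})\le\varepsilon .
\]
\end{lem}

\begin{proof}
Let $w=0$ if $v\ne0$, and $w=1$ if $v=0$. The projections $q_n=\alpha_{h_n}(\Sigma_w)$ lie in $\CC$ and tend to $0$ strongly.

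Let $m\ge1$ bound the number of pieces and put $\gamma=(2m)^{-2}$. Let $p_{i,n}^v$ be the spectral projection of $p_i^vq_np_i^v$ for $[0,\gamma]$, computed in $p_i^vMp_i^v$. When $p_i^v\neq0$ this determines a subprojection of $p_i$; the other pieces are left unchanged. We have
\[
p_i^v-p_{i,n}^v\le\gamma^{-1}p_i^vq_np_i^v\to0\quad\text{strongly}.
\]
So the first required estimate holds for large $n$, and $s_n=\sum_ip_{i,n}^v$ tends to $\Sigma_v$ strongly.

Next, $\norm{s_nq_n}\le m\sqrt\gamma=1/2$, so $q_n(1-s_n)q_n\ge\frac34q_n$. Let $u_n=s_n\vee q_n$. Since $u_n-s_n$ is the range projection of $(1-s_n)q_n$,
\[
u_n-s_n\le\tfrac43(1-s_n)q_n(1-s_n)\le\tfrac83(q_n+s_n).
\]
Thus $u_n\in\CC$ and $u_n-s_n\to0$ strongly. By \eqref{fill}, for large $n$ there is a projection $p\in\CC$ with $p\le1-u_n$ and $\varphi(1-s_n-p)\le\varepsilon$. It satisfies $p\perp s_n$ and $\alpha_{h_n}^{-1}(p)\perp\Sigma_w$. Add the piece $(p,h_n^{-1},v)$ if $v\ne0$, and the piece $(\alpha_{h_n}^{-1}(p),h_n,1)$ if $v=0$.
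\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We drop the standing assumption of this section. Let $e_1$ be the supremum of the supports of the invariant normal states, and let $e_2=1-e_1$. Both are invariant. By $\sigma$-finiteness, $e_1$ is zero or the support of one invariant normal state. The algebra $e_2Me_2$ has no invariant normal state, so to prove (2) we may assume $e_2=1$.

Starting from the empty configuration, apply Lemma \ref{step} for $k=1,2,\dots$ with $\varepsilon=2^{-k}$ and $v\equiv k\pmod3$. Each piece decreases to a limit $(p_i,g_i,\sigma_i)$, and $\sum_ip_i^v$ is a projection for every $v$. For $k\equiv v\pmod 3$,
\[
\varphi\Big(1-\sum_ip_i^v\Big)\le2^{-k}+\sum_{j>k}2^{-j}.
\]
Hence all three sums equal $1$, which is \eqref{par}.

For uniqueness, note that an invariant normal state $\psi$ satisfies $2\psi(e)=\psi(e)$ for every countably paradoxical $e$. So (1) and (2) force $e_1$ to be the supremum defined above.
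\end{proof}

\begin{cor}[Non-commutative Hopf Theorem]
A $\sigma$-finite algebra $M$ has a faithful $G$-invariant normal state if and only if there are no projections $p_i$ and elements $g_i\in G$, $i\in\mathbb N$, such that $\sum p_i=1$ and $\sum\alpha_{g_i}(p_i)$ is a projection different from $1$.
\end{cor}

\begin{proof}
Such a state clearly excludes such a family. If there is no such state, then $e_2\ne0$. Take $e_1$, moved by the identity, together with the pieces of $e_2$ indexed by $I_1$.
\end{proof}

\section{Paradoxical decomposition for a finite family of automorphisms}

Let $M$ be $\sigma$-finite and properly infinite. Let $I=I_1\sqcup I_2$ with $|I_1|=|I_2|=n$, and let $(\beta_i)_{i\in I}$ be automorphisms of $M$. Put $\delta=n^{-4}$ and
\[
\Theta=\{\beta_i^{-1}\beta_l\beta_k^{-1}\beta_i:\ i,k,l\in I,\ k\ne l\}.
\]
We consider two hypotheses.
\begin{enumerate}
\item[(H1)] $\big\Vert\frac1n\sum_{i\in I_\sigma}\pi(\beta_i)\big\Vert\le\frac1{100}$ for $\sigma=1,2$.
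\item[(H2)] There is a projection $f\sim1$ with $\norm{f\theta(f)}\le\delta$ for all $\theta\in\Theta$.
\end{enumerate}
The second is a freeness condition in the spirit of Kishimoto's lemma \cite{Kis}.

\begin{thm}\label{core}
There is an absolute constant $n_0$ such that, if $n\ge n_0$ and {\rm(H1)} and {\rm(H2)} hold, there are projections $p_i\in M$ with
\[
\sum_{i\in I_1}p_i=\sum_{i\in I_2}p_i=\sum_{i\in I}\beta_i(p_i)=1 .
\]
\end{thm}

We fix notation that treats the three sums alike. Let $I_0=I$, $\beta_i^0=\beta_i$ and $\beta_i^1=\beta_i^2=\mathrm{id}$. For a family $y=(y_i)\in M^I$ and $v\in\{0,1,2\}$, define a row matrix and a norm by
\[
y^v=[\beta_i^v(y_i)]_{i\in I_v},\qquad \tn y=\max_v\norm{y^v}.
\]
It suffices to find $u\in M^I$ whose three rows $u^v$ are unitary, since then $p_i=u_iu_i^*$ works. For a row $W$ indexed by $I_v$, let $j_v(W)$ be the family that vanishes off $I_v$ and satisfies $(j_vW)^v=W$.

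All constants implied by $O(\cdot)$ are absolute, and $n$ is large. We write $A\approx B$ if $\norm{A-B}=O(n^{-1/2})$. A matrix over $M$ with at most $2n$ columns is \emph{thin} if each column has norm $O(n^{-1/2})$. A thin matrix has norm $O(1)$, and $AT$ is thin whenever $T$ is thin and $\norm A=O(1)$. A family $y$ is thin if $\norm{y_i}=O(n^{-1/2})$ for all $i$. In that case all its rows are thin.

\subsection{A solution by positive operators}

\begin{lem}\label{frac}
Let $\sigma\in\{1,2\}$ and $h,h'\in M_{sa}$. There are $k_i\in M_{sa}$, $i\in I_\sigma$, with
\[
\frac1n\sum k_i=h,\qquad\frac1n\sum\beta_i(k_i)=h',\qquad\norm{k_i}\le\tfrac43\max(\norm h,\norm{h'}).
\]
\end{lem}

\begin{proof}
By weak* compactness and the Hahn--Banach theorem, it suffices to prove
\begin{equation}\label{dual}
\frac1n\sum_{i\in I_\sigma}\norm{\varphi+\psi\circ\beta_i}\ge\frac34
\end{equation}
for self-adjoint $\varphi,\psi\in M_*$ with $\norm\varphi+\norm\psi=1$. Put $\psi_i=\psi\circ\beta_i$ and $c_i=\ip{\xi_{|\varphi|}}{\xi_{|\psi_i|}}\in[0,1]$. By (H1), the mean of the $c_i$ is at most $\frac1{100}(\norm\varphi\norm\psi)^{1/2}\le\frac1{200}$.

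Fix $i$. By Lemma \ref{hel} there is a projection $p$ such that $a=|\varphi|(1-p)$ and $a'=|\psi_i|(p)$ satisfy $a+a'\le c_i$. Choose self-adjoint contractions $y,y'$ with $\varphi(y)=\norm\varphi$ and $\psi_i(y')=\norm\psi$. Let $x=pyp+(1-p)y'(1-p)$, which is a contraction. The Cauchy--Schwarz inequality gives
\[
\varphi(x)\ge\norm\varphi-2\sqrt{a\norm\varphi}-a,\qquad
\psi_i(x)\ge\norm\psi-2\sqrt{a'\norm\psi}-a'.
\]
Hence $\norm{\varphi+\psi_i}\ge1-2\sqrt{c_i}-c_i\ge1-3\sqrt{c_i}$. Averaging gives \eqref{dual}, because $3/\sqrt{200}<1/4$.
\end{proof}

We use the lemma in two ways. First, for any $h_0,h_1,h_2\in M_{sa}$ there are $k_i\in M_{sa}$, $i\in I$, with
\begin{equation}\label{surj}
\frac1n\sum_{i\in I_v}\beta_i^v(k_i)=h_v\quad(v=0,1,2),\qquad\norm{k_i}\le\tfrac43\max_v\norm{h_v}.
\end{equation}
Second, taking $h=0$, $h'=-\frac12$ and $a_i=1+k_i$, we obtain
\[
\tfrac13\le a_i\le\tfrac53,\qquad\frac1n\sum_{i\in I_v}\beta_i^v(a_i)=1\quad(v=0,1,2).
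\]
Put $b_i=(a_i/n)^{1/2}$, $B_v=b^v$ and $P_v=B_v^*B_v$. Then $B_vB_v^*=1$, so $P_v$ is a projection. Both $B_v$ and $P_v$ are thin.

\subsection{An approximate solution by projections}
Call two isometries $a,a'$ \emph{$\delta$-orthogonal} if $\norm{a^*a'}\le\delta$. By Lemma \ref{sep} there are projections $f_i\le f$ with $f_i\sim1$ such that $\norm{\gamma(f_i)\gamma'(f_j)}\le\delta$ whenever $i\ne j$ and $\gamma,\gamma'$ are among the automorphisms $\beta_k$ and $\beta_k^{-1}\beta_l$. Let $r_i$ be an isometry with range projection $f_i$. By (H2), and since $\beta_k^{-1}\beta_l\in\Theta$ for $k\ne l$, each of the two families
\begin{equation}\label{res}
\big(\beta_k(r_i)\big)_{(k,i)\in I^2},\qquad\big(\beta_k^{-1}\beta_i(r_i)\big)_{(k,i)\in I^2}
\end{equation}
consists of pairwise $\delta$-orthogonal isometries.

For $v\ne w$ and $k\in I_v\cap I_w$, write $\gamma_k=\beta_k^w(\beta_k^v)^{-1}$. Then \eqref{res} has the following consequence.
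\begin{enumerate}
\item[(R)] The isometries $\gamma_k\beta_i^v(r_i)$, for $k\in I_v\cap I_w$ and $i\in I_v$, are pairwise $\delta$-orthogonal. Those with $k\ne i$ are also $\delta$-orthogonal to every entry of $r^w$.
\end{enumerate}
The entries of $r^v$ are pairwise $\delta$-orthogonal as well. So $R_v=r^v(r^{v*}r^v)^{-1/2}$ is an isometry with $R_v\approx r^v$. Its range projection $e_v=R_vR_v^*$ satisfies $e_v\le2r^vr^{v*}$.

The next lemma lets us correct one row while leaving the other two almost unchanged.

\begin{lem}\label{key}
Let $W$ be a thin row indexed by $I_v$ with $e_vW=W$. Then $(j_vW)^w\approx0$ for $w\ne v$.
\end{lem}

\begin{proof}
By (R), $\norm{\sum_k\gamma_k(e_v)}\le2(1+4n^2\delta)$. Since $W_kW_k^*\le\norm{W_k}^2e_v$,
\[
\norm{(j_vW)^w}^2=\Big\Vert\sum_{k\in I_v\cap I_w}\gamma_k(W_kW_k^*)\Big\Vert=O(1/n).\qedhere
\]
\end{proof}

The element $R_vB_v^*$ of $M$ is an isometry with range projection $R_vP_vR_v^*\le e_v$. So both of these projections are equivalent to $1$. Choose a partial isometry $s_v'$ from $e_v$ onto $R_vP_vR_v^*$, and put $s_v=1-e_v+s_v'$. Then
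\[
s_v^*s_v=1,\qquad s_vs_v^*=1-R_v(1-P_v)R_v^*,\qquad s_v-1=e_v(s_v-1).
\]
It follows that the row
\[
U_v=R_v(1-P_v)+s_vB_v
\]
is unitary, and that
\begin{equation}\label{U}
U_v^*R_v(1-P_v)=1-P_v,\qquad U_v^*s_v=B_v^* .
\end{equation}
Moreover, the row
\[
C_v=U_v-r^v-B_v=(R_v-r^v)-R_vP_v+(s_v-1)B_v
\]
is thin and satisfies $e_vC_v=C_v$. Define
\[
x=r+b+\sum_{v=0}^2j_v(C_v).
\]
By Lemma \ref{key},
\begin{equation}\label{approx}
x-r\text{ is thin},\qquad x^v\approx U_v\quad(v=0,1,2).
\end{equation}

\subsection{The linearized equations}
Let $\CE$ be the real Banach space of triples $E=(E_0,E_1,E_2)$, where $E_v$ is a self-adjoint $I_v\times I_v$ matrix over $M$ and the diagonals are compatible:
\[
(E_v)_{ii}=\beta_i^v(d_i)\quad(i\in I_v)\qquad\text{for some family }(d_i)_{i\in I}.
\]
The norm is $\max_v\norm{E_v}$. Define maps $Q,L:M^I\to\CE$ by
\[
Q(y)_v=y^{v*}y^v,\qquad L(y)_v=x^{v*}y^v+y^{v*}x^v .
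\]

\begin{prop}\label{lin}
For every $E\in\CE$ with $\norm E\le1$ there is $y\in M^I$ with $\tn y=O(1)$ and $L(y)\approx E$.
\end{prop}

\begin{proof}
We subtract four terms from $E$ in turn. Call a triple $F$ of self-adjoint matrices \emph{tame} if $F_v=T_v+T_v^*$ with each $T_v$ thin. A self-adjoint triple $F\approx0$ is tame.

\emph{Step 1: the diagonal.} Let $y_i=\frac12x_id_i$. Then $y^v=\frac12x^vD_v$, where $D_v$ is the diagonal of $E_v$. By \eqref{approx}, $\tn y=O(1)$ and $L(y)_v\approx D_v$. So we may assume that all diagonals vanish and $\norm E\le2$. By linearity, we may also assume that only one component $E_v$ is non-zero.

\emph{Step 2: reduction to a tame triple.} Let $y=j_v(\frac12r^vE_v)$. Then $\norm{y^v}=O(1)$ and $r^{v*}y^v\approx\frac12E_v$. For $w\ne v$, the only possibly non-zero entries of $y^w$ are
\[
\frac12\sum_{i\in I_v,\ i\ne k}\gamma_k\beta_i^v(r_i)\,\gamma_k\big((E_v)_{ik}\big),\qquad k\in I_v\cap I_w .
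\]
Each has norm $O(1)$, being the image under $\gamma_k$ of an entry of $y^v$. By (R), the off-diagonal entries of $y^{w*}y^w$ are $O(n^2\delta)$, and all entries of $r^{w*}y^w$ are $O(n\delta)$. Hence $\tn y=O(1)$, and $r^{w*}y^w\approx0$ for $w\ne v$. Now for every $w$,
\[
L(y)_w=r^{w*}y^w+y^{w*}r^w+T_w+T_w^*,\qquad T_w=y^{w*}(x-r)^w,
\]
and $T_w$ is thin by \eqref{approx}. So $E-L(y)$ is tame.

\emph{Step 3: the corners $P_vF_vP_v$.} Let $F$ be tame. Apply \eqref{surj} with $h_v=B_vF_vB_v^*$, and put $z_i=\frac12k_i(na_i)^{-1/2}$. The family $z$ is thin, and $z^vB_v^*=\frac12h_v$. Let
\[
y=z+\sum_vj_v\big((s_v-1)z^v\big).
\]
This family is thin, and $y^v\approx s_vz^v$ by Lemma \ref{key}. By \eqref{U} and \eqref{approx},
\[
L(y)_v\approx F_v',\qquad\text{where } F'_v=B_v^*z^v+z^{v*}B_v .
\]
The triple $F'$ is tame and $B_vF_v'B_v^*=h_v$. Thus $F-F'$ is tame and $P_v(F_v-F'_v)P_v=0$.

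\emph{Step 4: the remainder.} Let $F_v=T_v+T_v^*$, with $T_v$ thin and $P_vF_vP_v=0$. Put
\[
A_v=(1-P_v)(T_v+T_v^*P_v).
\]
This matrix is thin, because $T_v$ and $P_v$ are. Expanding gives $A_v+A_v^*=F_v-P_vF_vP_v=F_v$. The family $y=\sum_vj_v(R_vA_v)$ is thin, and $y^v\approx R_vA_v$ by Lemma \ref{key}. Finally, \eqref{U} and \eqref{approx} give $L(y)_v\approx A_v+A_v^*=F_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
We use the iteration from Graves' surjection theorem \cite{Gra}. By Proposition \ref{lin} there is an absolute constant $K$ such that, for large $n$ and every $E\in\CE$, some $y$ satisfies
\[
\tn y\le K\norm E,\qquad\norm{L(y)-E}\le\tfrac14\norm E .
\]
Start with $x_{(0)}=x$. Given $x_{(m)}$, let $E_{(m)}=\mathbf 1-Q(x_{(m)})$, where $\mathbf 1\in\CE$ is the triple of identity matrices. Choose $y$ as above for $E_{(m)}$, and put $x_{(m+1)}=x_{(m)}+y$. Expanding $Q$ gives
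\[
\norm{E_{(m+1)}}\le\Big(\tfrac14+2K\tn{x_{(m)}-x}+K^2\norm{E_{(m)}}\Big)\norm{E_{(m)}} .
\]
By \eqref{approx}, $\eta=\norm{E_{(0)}}$ is $O(n^{-1/2})$. So $5K^2\eta\le\frac14$ for large $n$. By induction, $\norm{E_{(m)}}\le2^{-m}\eta$ and $\tn{x_{(m)}-x}\le2K\eta$.

Thus $x_{(m)}$ converges to a family $u$ with $Q(u)=\mathbf 1$ and $u^v\approx U_v$. Each $u^v$ is an isometry at distance less than $1$ from a unitary. It is therefore invertible, and hence unitary.
\end{proof}

\section{Tarski's theorem for actions on any von Neumann algebra}

Until the final proof, we assume that $M$ has no $G$-invariant state. The same is then true of every non-zero invariant central summand of $M$. We take $S,\mu,\rho$ from Lemma \ref{gap}.

Call an automorphism $\beta$ \emph{piecewise in $G$} if there is a central partition $(z_g)$ with $\beta=\alpha_g$ on $Mz_g$. Such automorphisms form a group. If the $\beta_i$ in Theorem \ref{core} are of this kind, then cutting each $p_i$ by the corresponding partition shows that $1$ is paradoxical.

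\subsection{Choice of the automorphisms}
We first obtain (H1) in a way that leaves many parameters free. The estimate is of the type used in the expander mixing lemma.

\begin{lem}\label{quasi}
There are $N\ge n_0$ and elements $g_{ab}\in G$, $0\le a,b<N$, such that
\[
\Big\Vert\frac1{N^2}\sum_{a,b}\pi(t_at_b'\alpha_{g_{ab}})\Big\Vert\le\frac1{100}
\]
for all choices of automorphisms $t_a,t_b'$ of $M$.
\end{lem}

\begin{proof}
Listing all words of a large length in $S$, we get elements $g_c$, $c\in\Z/m\Z$, with $\norm{\frac1m\sum\pi(g_c)}\le\frac1{200}$. Let $\zeta=e^{2\pi i/m}$ and $V_j=\frac1m\sum_c\zeta^{-jc}\pi(g_c)$. Then
\[
\pi(g_c)=\sum_{j\in\Z/m\Z}\zeta^{jc}V_j,\qquad\norm{V_j}\le1,\qquad\norm{V_0}\le\tfrac1{200}.
\]
For $j\ne0$, the $m\times m$ matrix $[\zeta^{jab}]_{a,b}$ has Hilbert--Schmidt norm $m$ and rank at least two. So its operator norm is at most $\kappa m$, for some $\kappa<1$.

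Now let $N=m^k$, identify $\{0,\dots,N-1\}$ with $(\Z/m\Z)^k$, and put $g_{ab}=g_{a\cdot b}$, using the dot product. The matrix $[\zeta^{ja\cdot b}]$ is the $k$-th tensor power of the one above. Writing the following sum as a row times a matrix times a column, we get
\[
\Big\Vert\sum_{a,b}\zeta^{ja\cdot b}\pi(t_a)\pi(t'_b)\Big\Vert\le\sqrt N\cdot\kappa^kN\cdot\sqrt N\qquad(j\ne0).
\]
The norm in the statement is thus at most $\frac1{200}+m\kappa^k$. Take $k$ large.
\end{proof}

Let $I_\sigma=\{(\sigma,a,b):0\le a,b<N\}$, so that $n=N^2$, and set
\begin{equation}\label{beta}
\beta_{(\sigma,a,b)}=t_{\sigma a}\,t_b'\,\alpha_{g_{ab}} .
\end{equation}
Then (H1) holds for every choice of the automorphisms $t_{\sigma a},t'_b$. This remains true on an invariant central summand, as one sees by extending the $t$'s by the identity. It remains to choose the $t$'s piecewise in $G$ so that (H2) holds.

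\subsection{Properly infinite algebras}

\begin{prop}\label{triv}
Let $M$ be $\sigma$-finite and properly infinite. If $G$ acts trivially on the centre, then $1$ is paradoxical.
\end{prop}

\begin{proof}
Fix a state $\omega$ on $M$, not necessarily normal. Choose the $t_{\sigma a}$ and $t_b'$ independently at random from $G$, with law $\mu^{*\ell}$.

Consider $\theta=\beta_i^{-1}\beta_l\beta_k^{-1}\beta_i$ with $k\ne l$. The indices $k,l$ differ in the coordinate $(\sigma,a)$ or in the coordinate $b$. In that coordinate, at least one of them differs from $i$. Hence one of the random letters occurs exactly once in $\theta$. Conditioning on the others, and using the symmetry of $\mu$, we get
\[
\mathbb E\,\ip{\pi(\theta)\xi_\omega}{\xi_\omega}\le\rho^\ell .
\]
For large $\ell$ we can therefore fix the $t$'s so that $\sum_{\theta\in\Theta}\ip{\pi(\theta)\xi_\omega}{\xi_\omega}<\delta^2/4$. By Lemma \ref{hel} and Kaplansky's density theorem, there are $x_\theta\in M$ with $0\le x_\theta\le1$ such that
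\[
h=\sum_{\theta\in\Theta}\big(1-x_\theta+\theta(x_\theta)\big)\quad\text{satisfies}\quad\omega(h)<\delta^2/4 .
\]
Let $f=\chi_{[0,\delta^2/4]}(h)$. Then $\omega(f)>0$. Both $\norm{f\theta(x_\theta)}$ and $\norm{(1-x_\theta)f}$ are at most $\delta/2$. Consequently
\[
\norm{f\theta(f)}=\norm{f\theta(x_\theta)\theta(f)+f\theta((1-x_\theta)f)}\le\delta\qquad(\theta\in\Theta).
\]

By compactness of the state space, there are finitely many such choices of the $t$'s, with projections $f_1,\dots,f_m$, such that every state is positive on some $f_c$. Thus $\bigvee f_c=1$. Take a central partition $(z_c)$ from (P2), and use the $c$-th choice on $Mz_c$. Since the centre is fixed, this defines automorphisms that are piecewise in $G$. Now (H2) holds with $f=\sum z_cf_c$, and Theorem \ref{core} applies.
\end{proof}

In the next two propositions, $G$ is generated by $S$ and $M$ has separable predual. We write the centre as $L^\infty(\Omega)$, where $\Omega$ is a standard probability space with a non-singular Borel action of $G$ such that $\alpha_g(\chi_E)=\chi_{gE}$.

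\begin{prop}\label{inf}
If $M$ is properly infinite, then $1$ is paradoxical.
\end{prop}

\begin{proof}
Let $K=\{g_{ab}g_{a'b'}^{-1}\}$, $J=2N^2$ and $D=4J|K|+1$. We treat separately the two invariant summands of $M$ over which the orbits in $\Omega$ have fewer than $D$ points, and at least $D$ points.

\emph{Small orbits.} Let $G_0$ be the intersection of all subgroups of index less than $D$. It has finite index, since $G$ is finitely generated, and it acts trivially on the centre of this summand. A $G_0$-invariant state would give a $G$-invariant state by averaging over cosets. So Proposition \ref{triv} applies to $G_0$.

\emph{Large orbits.} Give each orbit the graph metric defined by $S$. By (C1) there is a maximal Borel set $Y$ whose points are at mutual distances greater than $2D$. Assign each point to a nearest point of $Y$, breaking ties by a Borel linear order. This partitions the space into cells. Each cell lies in the $2D$-ball about its centre and contains the $D$-ball, so it is finite and has at least $D$ points.

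For a cell $C$, apply (C2) to the following two graphs. The first joins distinct $x,x'\in C$ when $x'\in Kx$. The second joins distinct elements of $\Z/|C|\Z$ at cyclic distance at most $J$. Their degrees are at most $|K|$ and $2J$. We obtain a cyclic permutation $T$ of $C$ such that
\begin{equation}\label{T}
T^jx\notin Kx\qquad(x\in C,\ 0<|j|\le J).
\end{equation}
Choose the lexicographically first such permutation on each cell. Then $T$ is a Borel bijection that moves points a bounded distance. So there is a finite Borel partition $(E_g)$ with $T=g$ on $E_g$. The formula $\tau(y)=\sum_g\alpha_g(y\chi_{E_g})$ defines an automorphism that is piecewise in $G$ and induces $T$.

In \eqref{beta} take $t_{\sigma a}=\tau^{(\sigma-1)N^2+aN}$ and $t_b'=\tau^b$. The total exponents of $\tau$ in the $\beta_i$ are distinct elements of $[0,J)$. By \eqref{T}, the point maps of $\beta_k$ and $\beta_l$ differ everywhere when $k\ne l$. Hence no $\theta\in\Theta$ has a fixed point.

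By (C1) there is a central partition $z_1,\dots,z_m$ with $z_c\theta(z_c)=0$ for all $c$ and all $\theta\in\Theta$. Lemma \ref{sep} gives $f_c\le z_c$ with $f_c\sim z_c$ and $\norm{f_c\theta(f_{c'})}\le\delta/m^2$ for $c\ne c'$ and $\theta\in\Theta$. Then $f=\sum f_c$ satisfies (H2), and Theorem \ref{core} applies.
\end{proof}

\subsection{Finite algebras}

\begin{prop}\label{fin}
If $M$ is finite, then $1$ is paradoxical.
\end{prop}

\begin{proof}
The centre-valued trace is equivariant, so the centre has no invariant state. We may therefore assume that $M=L^\infty(\Omega)$, and take $S,\mu,\rho$ for this algebra. Let $F=S^\ell$, $m=|F|$ and $\varepsilon=\rho^{2\ell}$.

We claim that there are $a_g\ge0$, $g\in F$, with
\begin{equation}\label{load}
\sum_g a_g=1,\qquad\sum_g\alpha_g(a_g)\le\varepsilon .
\end{equation}
Otherwise, weak* separation gives a normal state $\varphi$ with $\sum_g\varphi(\alpha_g(a_g))>\varepsilon$ whenever $a_g\ge0$ and $\sum a_g=1$. But $\norm{\pi(\mu)^\ell\xi_\varphi}^2\le\varepsilon$ is an average of the numbers $\ip{\xi_{\varphi\circ\alpha_g}}{\xi_{\varphi\circ\alpha_h}}$ with $g,h\in F$. So one of these is at most $\varepsilon$, necessarily with $g\ne h$. Taking $a_g=1-p$ and $a_h=p$ from Lemma \ref{hel} gives a contradiction.

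After discarding an invariant null set, \eqref{load} holds everywhere for Borel representatives. For $y\in\Omega$ choose, in a Borel way, disjoint sets $J_g(y)\subseteq\{1,\dots,m\}$ of sizes $\lfloor m\,a_g(g^{-1}y)/\varepsilon\rfloor$. This is possible by \eqref{load}. Given a map $c:\Omega\to\{1,\dots,m\}$, say that $y$ \emph{chooses} $g^{-1}y$ if $c(y)\in J_g(y)$. For each $x\in\Omega$, impose the constraint that at least two points choose $x$.

For a uniformly random $c$, the number $W$ of points choosing $x$ is a sum of independent Bernoulli variables. Its mean is at least $\varepsilon^{-1}-1$. Hence
\[
\mathbb P(W\le1)\le2\,\mathbb E\,2^{-W}\le2\exp\big(-(\rho^{-2\ell}-1)/2\big).
\]
The constraint involves only the points of $Fx$, so it shares points with at most $|S|^{2\ell}$ others. For large $\ell$, (C3) gives a measurable $c$ satisfying all the constraints.

Selecting two of the points that choose each $x$, we get a measurable injection $\Omega\sqcup\Omega\to\Omega$ given piecewise by elements of $F$. Apply the Schr\"oder--Bernstein construction to this map and to the inclusion of $\Omega$ as the first copy. The result is a measurable bijection $\Omega\sqcup\Omega\to\Omega$, again given piecewise by elements of $F$. This is \eqref{par}.
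\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Applying an invariant state to \eqref{par} with $e=1$ gives $2=1$. So (1) and (2) exclude each other.

Suppose that (1) fails, and replace $G$ by the group generated by the set $S$ of Lemma \ref{gap}. If $M$ has separable predual, apply Propositions \ref{inf} and \ref{fin} to its properly infinite and finite parts, which are invariant.

In general, the Hahn--Banach theorem gives $x_s\in M_{sa}$ with $\sum_{s\in S}(x_s-\alpha_s(x_s))\ge1$. The translates of the $x_s$ generate an invariant, countably generated von Neumann subalgebra with no invariant state. We may replace $M$ by it. The GNS space of each normal state is now separable. Taking the supremum of the translates of its central support, and then a maximal orthogonal family of such projections, we can write $M=\bigoplus_\lambda M_\lambda$ with each $M_\lambda$ invariant and with separable predual.

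We claim that there is $k$ such that every $M_\lambda$ has a decomposition \eqref{par} of its unit with all $g_i\in S^k$. Otherwise, choose for each $k$ a summand where this fails. The direct sum of these countably many summands has separable predual, no invariant state, and a unit that is not paradoxical. This contradicts the separable case.

Finally, within each $I_\sigma$ we may merge the pieces having the same $g_i$. So all these decompositions can be indexed by two copies of $S^k$, and their direct sum is a decomposition of $1$.
\end{proof}

\section{Examples}

Recall that a unitary representation $U$ of $G$ on $\CH$ is \emph{amenable} \cite{Bek} if $\CB(\CH)$ has a state invariant under $\operatorname{Ad}U$.

\begin{cor}\label{rep}
A unitary representation on $\CH\ne0$ is non-amenable if and only if \eqref{hilb} holds with finitely many subspaces. If $\CH$ is separable, the representation has no non-zero finite-dimensional subrepresentation if and only if \eqref{hilb} holds with countably many subspaces.
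\end{cor}

\begin{proof}
Apply Theorems \ref{A} and \ref{B} to $\CB(\CH)$. An invariant normal state is given by a density operator commuting with $U$. By the spectral theorem, one exists exactly when there is a non-zero finite-dimensional subrepresentation.
\end{proof}

\begin{cor}
A {\rm II}$_1$ factor $N$ with separable predual fails to be hyperfinite if and only if $\CH=L^2(N)$ has a finite decomposition \eqref{hilb} in which the subspaces are moved by unitaries of $N$.
\end{cor}

\begin{proof}
A state on $\CB(L^2(N))$ that is invariant under the unitary group of $N$ is a hypertrace. By Connes' theorem \cite{Con}, one exists if and only if $N$ is hyperfinite. Now use Corollary \ref{rep}.
\end{proof}

The difference between Theorems \ref{A} and \ref{B} is measured by property (T).

\begin{cor}
A countable group $G$ has property {\rm(T)} if and only if, for every action of $G$ on a $\sigma$-finite von Neumann algebra, the projection $e_2$ of Theorem \ref{B} is paradoxical with finitely many pieces.
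\end{cor}

\begin{proof}
Suppose that $G$ has property (T) and that $e_2$ is not paradoxical. By Theorem \ref{A}, $e_2Me_2$ has an invariant state. Day's convexity argument gives a net of normal states that is asymptotically invariant in norm. By \eqref{PS}, the standard representation of $G$ for $e_2Me_2$ has almost invariant vectors. It therefore has an invariant unit vector. This gives an invariant normal state on $e_2Me_2$, which is impossible.

If $G$ does not have property (T), then by \cite{BV} it has a representation with almost invariant vectors and no non-zero finite-dimensional subrepresentation. We may take the Hilbert space $\CH$ to be separable. For the action on $\CB(\CH)$ we have $e_2=1$. A weak* cluster point of the almost invariant vector states is invariant, so $1$ is not paradoxical.
\end{proof}

\begin{rem}\label{nontrans}
Say that projections $p,q$ are equidecomposable if $p=\sum p_i$ and $q=\sum\alpha_{g_i}(p_i)$ for some projections $p_i$. This relation is not transitive. Let $\Z/2\Z$ exchange the summands of $M_2(\mathbb C)\oplus M_2(\mathbb C)$, and let $e,f$ be rank-one projections with $f\ne e,1-e$. Both $(e,1-e)$ and $(f,1-f)$ are equidecomposable with $(1,0)$. They are not equidecomposable with each other, because every component of a translate of a subprojection of $(e,1-e)$ is $0$, $e$ or $1-e$. Thus equidecomposition classes do not form a type semigroup, although Tarski's alternative holds for the unit.
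\end{rem}

\end{document}
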